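# Sums of squares on reducible varieties and the moment problem on curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the non-negative polynomials on a real affine variety are sums of squares, or at least form a finitely generated preordering. We reduce the first question, in every dimension, to irreducible curves and normal irreducible surfaces. We answer the second for closed semialgebraic subsets of curves whose components carry no non-constant bounded polynomial. This determines all one-dimensional basic closed sets with finitely solvable moment problem. They include curves with loops and curves of genus one.

## Introduction

For an affine variety $V$ over $\mathbb R$ and a closed semialgebraic set $S\subset V(\mathbb R)$, let $\mathcal P(S)\subset\mathbb R[V]$ be the cone of polynomials non-negative on $S$. One says that *psd = sos* on $V$ if $\mathcal P(V(\mathbb R))$ consists of sums of squares. This fails if $\dim V(\mathbb R)\ge3$ [S1] and holds on non-singular surfaces with compact real locus [S3]. The curves with psd = sos were classified by Scheiderer [S1, S2] in the irreducible case and by Plaumann [Pl] in general.

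Two problems are left open in [Pl]. The first concerns reducible varieties of higher dimension, where it is not even shown that psd = sos passes to the irreducible components. The second is to decide when $\mathcal P(S)$ is finitely generated for a subset of a reducible curve. For the moment problem, this has to be decided when no component carries a non-constant polynomial bounded on $S$. We solve the first problem, and the second in that case.

Non-real components are dealt with by [Pl, Cor. 2.10], so assume that $V(\mathbb R)$ is Zariski-dense. Let $W$ be the disjoint union of the irreducible components of $V$, with those of dimension at least two replaced by their normalizations.

**Theorem A.** *We have psd = sos on $V$ if and only if the following hold.*

(a) *We have psd = sos on every component of $W$.*

(b) *There are a finite set $F\subset W(\mathbb R)$ and an equivalence relation $\sim$ on $F$ such that*
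$$\mathbb R[V]=\{f\in\mathbb R[W]\mid f(P)=f(Q)\text{ whenever }P\sim Q\}.$$

(c) *Write $P\approx Q$ if no polynomial bounded on $W(\mathbb R)$ separates $P$ from $Q$. Then $F$ contains no cycle $P_1\approx Q_1\sim P_2\approx\dots\approx Q_r\sim P_1$ of $2r\ge2$ distinct points.*

*In particular, psd = sos passes from $V$ to every union of irreducible components.*

For example, psd = sos fails whenever two components meet along a curve. It holds on the circular cylinder [SW], and it survives the identification of two real points of the cylinder exactly when they lie on different rulings.

Now let $C$ be an affine curve with components $C_i$, and let $S\subset C(\mathbb R)$ be closed and semialgebraic. Call $C_i$ *rigid* if every polynomial on $C_i$ bounded on $S\cap C_i$ is constant. We use the following notation.

- $X_i$ is the non-singular projective model of $C_i$, and $\tilde A_i$ is the normalization of $\mathbb R[C_i]$.
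- $\tilde S_i$ is the set of real points of $X_i$ that lie at infinity, over $S$, or over another component.
- $A_i\subset\mathbb R[C_i]$ consists of the functions that extend to $C$ by a real constant on each other component.
- $\Gamma_i$ is the curve $\operatorname{Spec}A_i$, completed by the points at infinity of $X_i$. Its arithmetic genus is $g_i=g(X_i)+\dim\tilde A_i/A_i$.

If $X_i$ is rational and $g_i=1$, then $A_i$ is defined in $\tilde A_i$ by one condition: $\varphi(a)=\varphi(b)$ with $a,b$ real (a *node*), $\varphi'(a)=0$ with $a$ real (a *cusp*), or $\varphi(a)\in\mathbb R$ with $a$ non-real (an *acnode*).

Let $\mathfrak c$ be the conductor of $\mathbb R[C]$ in $\tilde A=\prod\tilde A_i$. The *twist by $\zeta$ at $a$* is the element $e\in\tilde A/\mathfrak c$ equal to $\zeta$ at $a$ and to $1$ elsewhere. It is *realized by a unit* if $ue\in\mathbb R[C]/\mathfrak c$ for some $u\in\tilde A^\times$.

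**Theorem B.** *Assume that all components of $C$ are rigid. Then $\mathcal P(S)$ is a finitely generated preordering if and only if $g_i\le1$ for all $i$, and every component with $g_i=1$ has one of the following types.*

1. *$X_i$ has genus one and $\tilde S_i$ is a union of connected components of $X_i(\mathbb R)$. Moreover, if $D$ is a divisor supported on $\tilde S_i$ and $2D$ is the divisor of a function non-negative on $\tilde S_i$, then $D$ is linearly equivalent to a divisor supported at infinity.*
2. *$C_i$ is non-singular, $\Gamma_i$ has a cusp or an acnode, and $\tilde S_i=X_i(\mathbb R)$.*
3. *$C_i$ is non-singular, $\Gamma_i$ has a node, and $\tilde S_i$ is an arc with endpoints $a,b$.*
4. *$\Gamma_i$ has a node, $\tilde S_i=X_i(\mathbb R)$, and the twist by $-1$ at $a$ is realized by a unit.*
5. *$C_i$ has an acnode lying neither in $S$ nor on another component, $\tilde S_i=X_i(\mathbb R)$, and the twist by $\sqrt{-1}$ at $a$ is realized by a unit.*

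The proof produces generators. Here are some examples, with $S=C(\mathbb R)$ unless stated otherwise.

1. On the cubic $\{xy^2=x^2+1\}$, every psd polynomial has the form $\sigma_0+x\sigma_1$ with sums of squares $\sigma_0,\sigma_1$. This curve is non-singular of genus one, with only real points at infinity. So the statement quoted from [S1] in [Pl, Thm. 4.2], which excludes positive genus, needs an exception. We check this directly in Example 4.2.
2. On $\{(y-x^2)(y-c)=0\}$, the cone is finitely generated exactly when $c\le0$. It is then generated by $y-c$ and $x^2-y$.
3. Let a line meet the hyperbola $\{xy=1\}$ in two real points. The cone of the union is finitely generated exactly when the line passes through the origin.
4. On $\{xy(1-x-y)=0\}$ the cone is not finitely generated. It becomes so when the three open sides of the triangle are removed from $S$.

Theorem B extends the results of Kuhlmann and Marshall on the line [KM] and the sufficient condition of [Pl, Prop. 4.5]. The fact that extreme psd forms in genus one have only real zeros is due to Baldi, Blekherman and Sinn [BBS] for elliptic curves, and to Kummer and Zalar [KZ] for generalized elliptic curves. It underlies our sufficiency proof. The orthogonal matrices and the sign obstruction in the proof of Theorem A are adapted from [Pl].

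We do not classify the normal surfaces with psd = sos. Nor do we treat saturation on non-rigid components, which the moment problem does not require.

Section 1 collects the tools. Theorems A and B are proved in Sections 2 and 3, and Section 4 treats the moment problem.

## 1. Preliminaries

Varieties are reduced and defined over $\mathbb R$. A variety is *real* if its real points are Zariski-dense. Non-real closed points have degree two. A *real divisor* is a reduced effective divisor all of whose components are real.

**Lemma 1.1.** *Assume psd = sos on $V$, and let $I$ be the vanishing ideal of a subset of $V(\mathbb R)$. If $f\in\mathbb R[V]$ lies in $I^2$ locally at every real point, then $f\in I^2$.*

*Proof.* Let $g_1,\dots,g_r$ generate $I$. The ideal $(I^2:f)$ has no real zeros, so it contains some $s>0$ on $V(\mathbb R)$. Thus $f=\sum(a_{jk}/s)g_jg_k$, and the coefficients grow at most polynomially on $V(\mathbb R)$. Hence $f+\lambda\sum g_j^2$ is psd for some polynomial $\lambda$. This function vanishes on the given subset, so it is a sum of squares of elements of $I$. ∎

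**Lemma 1.2.** *Let $W$ be a normal irreducible real affine surface and $\mathfrak a\subset\mathbb R[W]$ an ideal of finite codimension. Every class modulo $\mathfrak a$ contains an element $p$ with real divisor. This divisor can be chosen to contain none of finitely many given curves.*

*Proof.* Let $q$ represent the class. Choose a finite-dimensional space $L\subset\mathfrak a$ that generates $\mathfrak a$ and embeds the complement of its zero set in projective space. By Bertini's theorem, a general $p\in q+L$ has a geometrically integral divisor, different from the given curves. A non-empty open subset of $q+L$ consists of functions with a simple zero at a non-singular real point. A general member of that subset will do. ∎

If $p$ has a real divisor on a normal variety and $p^2f=\sum y_j^2$, then $p$ divides every $y_j$. We use this repeatedly.

**1.3.** Let all components of the curve $C$ be rigid. Then all points at infinity are real and lie in the closure of $S$ [Pl, Lemma 1.12]. So $0\le g\le f$ on $S$ bounds the poles of $g$ by those of $f$. It follows that every element of $\mathcal P(S)$ is a sum of *extreme* elements, meaning elements that span extreme rays.

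If $\mathcal P(S)$ is finitely generated, there is therefore a finite set $H$ such that every extreme element equals $hs^2$ with $h\in H$ and $s\in\mathbb R[C]$. Also, every finitely generated preordering contained in $\mathcal P(S)$ is closed ([PS, Thm. 2.14]; see the proof of [Pl, Prop. 5.2]).

**Lemma 1.4.** *Let $X$ be a non-singular irreducible real projective curve and $\Phi$ a finite set of closed points. For $w\in\Phi$, fix an integer $c_w\ge1$ and a rational function $\varphi_w$. Let $x_1,\dots,x_m\notin\Phi$ be distinct real points, where $m\ge2g(X)-1+\sum c_w\deg w$, and let $n_1,\dots,n_m\ge1$.*

*For small real $\varepsilon$ there is a rational function $\psi_\varepsilon$, depending continuously on $\varepsilon$ with $\psi_0=1$, such that:*

- *$\operatorname{ord}_w(\psi_\varepsilon-1-\varepsilon\varphi_w)\ge c_w$ for all $w\in\Phi$;*
- *near $x_j$, its divisor is $n_j(x_j'-x_j)$ with $x_j'$ real;*
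- *it has no poles outside $\Phi\cup\{x_1,\dots,x_m\}$.*

*Proof.* Let $t_j$ be a local parameter at $x_j$. Look for $\psi$ in the space of functions with poles of order at most $n_j$ at $x_j$ and of a fixed large order on $\Phi$. Impose the conditions at $\Phi$, and require that $t_j^{n_j}\psi$ vanish to order $n_j$ at $x_j'$.

At $\psi=1$ and $x'_j=x_j$, moving $x_j'$ varies the last of these $n_j$ conditions. The remaining conditions are independent in $\psi$, because $H^1(X,\mathcal O(\sum x_j-\sum c_ww))=0$. Apply the implicit function theorem. ∎

If $\varphi_w$ has a pole at $w$, then for small $\varepsilon\ne0$ the function $\psi_\varepsilon$ has zeros near $w$. They are simple and different from $w$.

## 2. Sums of squares on reducible varieties

We prove Theorem A. We may assume that $V$ is connected and of positive dimension. Put $A=\mathbb R[V]$ and $B=\mathbb R[W]$, and let $\nu\colon W\to V$ be the natural map.

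**Proposition 2.1.** *Conditions (a)–(c) imply psd = sos on $V$.*

*Proof.* Let $f\in A$ be psd, and write $f=|v|^2$ with $v\in B^n$. Consider the bipartite graph whose vertices are the $\sim$-classes and the $\approx$-classes of $F$, and whose edges are the points of $F$. By (c) it is a forest. Proceeding along it, we can choose an orthogonal matrix $U_\alpha$ for each $\approx$-class $\alpha$ so that
$$U_\alpha v(P)=U_\beta v(Q)\qquad(P\in\alpha,\ Q\in\beta,\ P\sim Q).$$

Take a bounded $t\in B$ with distinct values $t_\alpha$ on the classes. Choose univariate polynomials $\ell_\alpha$ with $\ell_\alpha(t_\beta)=\delta_{\alpha\beta}$ and $\ell_\alpha'(t_\alpha)=0$. For $K$ large and then $N$ large, the non-negative functions
$$b_\alpha=\ell_\alpha(t)^2\bigl(1-(t-t_\alpha)^2/K\bigr)^N$$
satisfy $\sum b_\alpha\le1$ on $W(\mathbb R)$.

The vector $w=\sum b_\alpha U_\alpha v$ has entries in $A$ by (b). The function $f-|w|^2$ is psd and vanishes on $F$. By (a) it is a sum of squares of functions vanishing on $F$, and these lie in $A$. ∎

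For the rest of the section assume psd = sos on $V$. Then $\dim V\le2$ by [S1]. Let $\mathfrak c$ be the conductor of $A$ in $B$.

**Proposition 2.2.** *The ideal $\mathfrak c$ has finite codimension.*

*Proof.* Otherwise the support of $B/A$ contains an irreducible curve $Z$. Let $z$ be a general non-real closed point of $Z$. Let $O\subset\tilde O$ be the localizations of $A$ and $B$ at $z$. Denote by $\mathfrak r$ the Jacobson radical of $\tilde O$ and by $\mathfrak n\subset\tilde O$ the ideal of the reduced curve $\nu^{-1}(Z)$. Over $z$, this curve and $W$ are non-singular, and the curve is étale over $Z$.

Let $p\in B$ be equal to $1$ on the curve components, and let it have a real divisor with no component in the zero set of $\mathfrak c$. Then $I=pB\cap A$ is the vanishing ideal of a set of real points. For $f\in p^2B\cap A$, the ideal $(I^2:f)$ has finitely many zeros. After multiplying $f$ by a suitable element of $A$ not vanishing at $z$, we can apply Lemma 1.1. This gives
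$$\{y\in\tilde O\mid p^2y\in O\}=M^2,\qquad\text{where }M=\{y\in\tilde O\mid py\in O\}.\tag{1}$$
This statement is unaffected if $p$ is multiplied by a unit of $\tilde O$.

*Case $\mathfrak n\subset O$.* Then $\nu^{-1}(Z)\to Z$ has degree at least two, so $z$ has distinct preimages $P_1,P_2$. By Lemma 1.2, choose $p$ with $p(P_1)=0\ne p(P_2)$. Every element of $M$ vanishes at $P_2$. So (1) gives $\mathfrak n\subset\mathfrak m_{P_2}^2$, which is false.

*Case $\mathfrak n\not\subset O$.* At the generic point of $Z$, take the last power of $\mathfrak n$ not contained in the local ring of $V$. It contains an element $x$ outside that ring. Fix $x$ before choosing $z$, and let $t\in O$ be a local parameter of $Z$ at $z$. Since $z$ is general:

- $\mathfrak nx\subset O$;
- $t$ is a non-zerodivisor on $\tilde O/(O+x\tilde O)$;
- $x\notin O+tx\tilde O$.

Choose $p\equiv t+x$ modulo a power of $\mathfrak r$ contained in $(t+x)\mathfrak r+\mathfrak c$. Multiplying $p$ by a unit and changing $x$ by an element of $\mathfrak c$, we may assume $p=t+x$.

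Let $y\in M$. Then $ty\in O+x\tilde O$, so $y=a+xb$ with $a\in O$ and $b\in\tilde O$. Now $py\in O$ gives $ax\in O+tx\tilde O$, so $a$ is not a unit. Thus $M\subset\mathfrak r$. But
$$p^2(t-2x)=t^3-3tx^2-2x^3\in O,$$
while $t-2x\notin\mathfrak r^2$. This contradicts (1). ∎

**Proposition 2.3.** *Let $P$ be a zero of $\mathfrak c$ on a two-dimensional component $W_i$. Then $\mathfrak c_P=\mathfrak m_P$, and $P$ is real.*

*Proof.* We extend functions on $W_i$ by zero to $W$. If $\mathfrak c_P\ne\mathfrak m_P$, take $x\in\mathfrak m_P\setminus\mathfrak c_P$ with $x\mathfrak m_P\subset\mathfrak c_P$. Regard $x$ as an element of $B/\mathfrak c$ supported at $P$, and lift it to $p\in\mathbb R[W_i]$ with real divisor.

Since $p^2\in\mathfrak c$, we have $p^2=\sum y_j^2$ with $y_j\in A$. Here $y_j=pu_j$, with $\sum u_j^2=1$ on $W_i$. The scalars $\lambda$ in the residue field of $P$ with $\lambda x\in A/\mathfrak c$ form a real subspace. It contains all $u_j(P)$, but not $1$. So it is zero or a non-real line in $\mathbb C$. Both contradict $\sum u_j(P)^2=1$.

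Now suppose that $P$ is non-real. Choose $h\in\mathbb R[W_i]$ with $1+h^2\in\mathfrak m_P\setminus\mathfrak m_P^2$. Choose $g\in\mathbb R[W_i]$ with real divisor, vanishing at all other zeros of $\mathfrak c$ but not at $P$. Then $f=g^2(1+h^2)$ lies in $\mathfrak c$, so $f=\sum y_j^2$ with $y_j\in A$.

We claim that all $y_j$ vanish at $z=\nu(P)$. This is clear if $z$ is real or lies on a second component. Otherwise $z$ has a second preimage on $W_i$, since $\mathfrak c_P=\mathfrak m_P$ would else force $A_z=B_z$. That preimage lies on the divisor of $g$, where the $y_j$ vanish. This proves the claim. Hence $f\in\mathfrak m_P^2$, a contradiction. ∎

*End of the proof of Theorem A.* Let $V_1$ be the union of the one-dimensional components. By Proposition 2.3, $V$ arises from $V_1$ and the normalized surfaces by identifying finitely many real points. So every psd function on $V_1$ extends to $V$ by squares that interpolate its values, and psd = sos holds on $V_1$.

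By [Pl, Thm. 3.15 and Prop. 3.3], the components of $V_1$ have psd = sos and meet in real ordinary multiple points with independent tangents. This proves (b), and (a) for curves. For a psd function $f$ on a surface $W_i$, choose $g$ with real divisor vanishing on $F$. Then $g^2f\in A$ is a sum of squares, and dividing by $g^2$ proves (a).

Suppose that there is a cycle as in (c). If an irreducible curve has a non-constant bounded polynomial, then bounded polynomials separate its points [Pl, Lemma 1.12]. So each component of $W$ met by the cycle is a surface or, by [Pl, Thm. 3.9], an open subcurve of the line.

Choose $p\in B$ equal to $-1$ at $P_1$ and to $1$ on the rest of $F$, with real divisor on these components. On surfaces use Lemma 1.2. On lines, add to an interpolating polynomial a large multiple of a polynomial of higher degree that vanishes on $F$ and has simple real roots.

Write $p^2=|y|^2$ with $y\in A^n$. On the components met by the cycle, $y/p$ is a polynomial unit vector, hence constant on $\approx$-classes. The vector $y$ is constant on $\sim$-classes. Going round the cycle gives $y(P_1)=-y(P_1)$, which is impossible. This proves (c).

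Finally, by (b), psd functions extend from any union of components to $V$. This gives the last assertion. ∎

## 3. Preorderings on curves

We prove Theorem B. We may assume that $C$ is connected.

The *pieces* of $C_i$ are the connected components of the union of the other irreducible components. The extension $\hat\varphi$ of $\varphi\in A_i$ is constant on each piece, and $C\to\Gamma_i$ contracts distinct pieces to distinct real points. We also write $\hat\varphi$ for rational functions $\varphi$ on $\Gamma_i$ that are regular at the images of the singular points of $C$.

**3.1.** Suppose $g_i\le1$. We record two consequences.

(i) A piece meets $C_i$ in a single non-singular point of $C_i$, unless it is contracted to a node of $\Gamma_i$ or passes through a singular point of $C_i$.

(ii) Let $\varphi\in\tilde A_i$ vanish at all points over singularities of $C$, and to second order at $a$ if $\Gamma_i$ has a cusp. Then $\varphi\in A_i$, and $\hat\varphi$ is its extension by zero. So $\mathfrak c$ has exponent one at these points, except for exponent two at such a cusp.

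### Construction of generators

**Proposition 3.2.** *Under the conditions of Theorem B, $\mathcal P(S)$ is finitely generated.*

*Proof.* We find a finite set $H\subset\mathcal P(S)$ such that every $f\in\mathcal P(S)$ that is non-zero on each component and at each singular point is a sum of elements $hs^2$, with $h\in H$ and $s\in\mathbb R[C]$. This applies to $f+\varepsilon$ for every $f\in\mathcal P(S)$ and small $\varepsilon>0$. Closedness (1.3) then gives the proposition.

*Step 1: removing zeros outside $S$.* On a component where $f\neq0$, call a zero of $f$ *bad* if it is a non-singular point of $C$ outside $S$. If $g_i=1$, the bad zeros on $C_i$ have even total degree. Indeed, the real ones lie on a circle without poles (type 1), or in an interval at whose ends $f$ is positive (type 3).

Suppose that $C_i$ carries bad zeros. Let $Z$ consist of one of them if $g_i=0$, and of a part of degree two if $g_i=1$. By Riemann–Roch on $\Gamma_i$, there is a non-constant $\varphi$ with poles bounded by $Z$. Let $m_-<m_+$ be the infimum and supremum of $\hat\varphi$ on $S$. Then
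$$(m_+-m_-)f=f\cdot(\hat\varphi-m_-)+f\cdot(m_+-\hat\varphi).$$

Both summands lie in $\mathcal P(S)$. They have fewer bad zeros, because $\varphi$ attains $m_\pm$ on $\tilde S_i$ or at a point of a piece. If $g_i=1$, the fibre of $\varphi$ over $m_\pm$ is a double point of $\tilde S_i$ or the preimage of the singular point of $\Gamma_i$. So exactly two bad zeros disappear, and the step can be repeated.

For type 4, $\varphi$ has degree two and $\varphi(a)=\varphi(b)$. Hence it is unramified at $a$, and $\varphi(a)\ne m_\pm$. For type 5, the value $\varphi(a)$ is not attained on $X_i(\mathbb R)$, and again $\varphi(a)\ne m_\pm$. So a factor can vanish at a singular point of $C$ only by vanishing on a whole piece that meets $C_i$ in non-singular points of $C_i$.

We may therefore assume that $f$ has no bad zeros and that its support $Y$, a union of components, has these properties:

- $Y$ is connected, and is obtained from $C$ by removing pairwise disjoint pieces of components of $Y$.
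- Near each singular point of $Y$, the curves $Y$ and $C$ coincide and $f$ does not vanish.

Call the points where a removed piece meets $Y$ *cut points*.

*Step 2: extracting a square on each component.* Call a rational component $C_i\subset Y$ *loose* if $g_i=0$, or if a removed piece is contracted to the singular point of $\Gamma_i$. On a loose component, every element of $\tilde A_i$ extends to $Y$ by constants, by 3.1(ii). The same holds for type 1.

We write $f|_{C_i}=h_ip_i^2$, with $p_i\in\tilde A_i$ and with $h_i$ from a finite list independent of $f$. Here we use that $\tilde A_i^\times$ is finite modulo squares.

- Let $C_i$ be loose. Zeros of odd order lie in the finite set formed by the boundary of $\tilde S_i$ and the points over singularities of $C$. Since $\tilde A_i$ is a principal ideal domain, we can let $h_i$ have order one or two at every zero of $f$ in this set, and no other zeros.
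- For type 1, the divisor of $f$ is even and supported on $\tilde S_i$. By hypothesis we can take a unit for $h_i$.
- On the remaining components, all zeros and poles of $f$ are interior points of $\tilde S_i$, and we take $h_i=1$. For type 3, note that $p_i(a)$ and $p_i(b)$ have the same sign, since $p_i$ has no zero or pole on the complementary arc.

Let $h\in\mathbb R[Y]$ be the product of the extensions of the $h_i$ by constants. On each component, $f/h$ is a non-zero constant times a square. These constants have equal signs on adjacent components. At a real intersection point this follows by evaluation. At a non-real one, both components have type 2 and $h$ is the same constant on both.

After changing the sign of $h$ if necessary, we have $f=hp^2$ with $p$ in the normalization of $\mathbb R[Y]$.

*Step 3: adjusting signs.* At every singular point of $Y$, the function $p^2$ is a unit of the local ring. So modulo $\mathfrak c$, the function $p$ is an element of that ring times a product of twists. These are twists by $-1$, or by $\sqrt{-1}$ at an acnode of type 5. On a real branch, we may take the twist to be the sign of $p$.

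The unit that equals $-1$ on a piece of $C_i$ and $1$ elsewhere realizes the simultaneous twist by $-1$ at all branches of $C_i$ meeting that piece. This accounts for every twist by $-1$ away from the nodes of the $\Gamma_i$, and for simultaneous twists at $a$ and $b$. For type 3, no other twists occur. For types 4 and 5, the remaining twists are realized by hypothesis.

Hence $s=up\in\mathbb R[Y]$ for a unit $u$ from a fixed finite list. Replacing $h$ by $hu^{-2}$, we get $f=hs^2$ in $\mathbb R[Y]$. Moreover $h\ge0$ on $S\cap Y$, because a zero of $s$ is either a zero of $h$ or an interior point of $S$.

*Step 4: extension to $C$.* Consider a removed piece of $C_i$. If $C_i$ is loose, then $h$ vanishes at the cut points, and to second order in the case of a cusp. By 3.1(ii), $h$ extends by zero over the piece. If $C_i$ is not loose, there is one cut point. It is real, and $h>0$ and $s=0$ there. In this case extend $h$ by a constant and $s$ by zero.

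Finally, extend $s$ arbitrarily over the pieces of the first kind. Then $f=hs^2$ in $\mathbb R[C]$, with $h$ in a fixed finite subset of $\mathcal P(S)$. ∎

### Necessity of the conditions

Assume now that $\mathcal P(S)$ is finitely generated, and take $H$ as in 1.3. Fix $i$, and drop it from $X_i,\Gamma_i,g_i,\tilde S_i$.

Let $S'\subset\Gamma(\mathbb R)$ consist of the image of $S$ and the points at infinity. Let $P'\subset A_i$ be the cone of functions non-negative on the affine part of $S'$. If $f$ is extreme in $P'$, then $\hat f$ is extreme in $\mathcal P(S)$, since its summands are constant on all other components by rigidity. Therefore
$$f=hs^2\quad\text{with }h\in H|_{C_i},\ s\in\mathbb R[C_i],\qquad\text{for every extreme }f\in P'.\tag{2}$$

Let $\Sigma\subset X$ be a finite set containing the points at infinity, the points over singularities of $C$, the boundary of $\tilde S$, and the zeros of the non-zero elements of $H|_{C_i}$. Call the points of $\tilde S\setminus\Sigma$ *good*. By (2), an extreme element has no simple zero outside $\Sigma$.

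Write $\mathcal O\subset\tilde{\mathcal O}$ for the structure sheaf of $\Gamma$ and its normalization. Put $\delta_w=\dim\tilde{\mathcal O}_w/\mathcal O_w$, and let $c_b$ be the exponent of the conductor of $\mathcal O$ at $b\in X$.

For $0\ne f\in P'$, define a sheaf of fractional ideals $M=M_f\supset\mathcal O$. At infinity let $M_w=\mathcal O_w$, and at affine points let
$$M_w=\{\varphi\mid f\varphi\in\mathcal O_w,\text{ and }|f\varphi|\le\lambda f\text{ on }S'\text{ near }w\text{ for some }\lambda>0\}.$$
The face of $P'$ generated by $f$ spans $f\cdot H^0(M)$. So $f$ is extreme exactly when $h^0(M)=1$.

**Lemma 3.3.** *There is an $m_0$ such that the following hold for every extreme $f\in P'$ with at least $m_0$ distinct good zeros. Put $\gamma=h^1(M_f)$.*

(i) *$M_f\subset\tilde{\mathcal O}$. Hence $f$ has no zeros outside $S'$, and $\gamma\ge g(X)+\sum_{f(w)\ne0}\delta_w$.*

(ii) *$\gamma\le1$.*

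(iii) *Let $b$ be a boundary point of $\tilde S$ that is not isolated in $\tilde S$ or lies over a non-singular point of $\Gamma$. If $b$ is at infinity or $\operatorname{ord}_bf>c_b$, then $\gamma=0$.*

*Proof.* In each part we form $f'=f\psi_\varepsilon$, with $\psi_\varepsilon$ from Lemma 1.4. The $x_j$ are good zeros of $f$, and $n_j=\operatorname{ord}_{x_j}f$. The set $\Phi$ consists of the points over the singularities of $\Gamma$ and over one specified point of $\Gamma$, with exponents $\max(c_b,1)$. The prescribed functions $\varphi_w$ are zero except over the specified point. The number of zeros needed thus depends only on $\Gamma$.

Each time, $f'$ has a simple zero outside $\Sigma$. We reach a contradiction by showing that $f'$ is extreme in $P'$.

(i) Suppose that some $\varphi\in M_w$ has a pole over $w$. Prescribe $\psi_\varepsilon\equiv1+\varepsilon\varphi$ over $w$. For small $\varepsilon$ we have $f'\in P'$, and $f$ and $f'$ are comparable on $S'$ away from the $x_j$.

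So the face of $f'$ spans the space of sections of the fixed sheaf $fM(\sum n_jx_j)$ that vanish to order $n_j$ at each $x'_j$. This space is one-dimensional for $\varepsilon=0$, hence also for small $\varepsilon$. Thus $f'$ is extreme, and $M\subset\tilde{\mathcal O}$ follows.

Outside $S'$ we have $M=f^{-1}\mathcal O$, so $f$ has no zeros there. Finally, $\gamma=g(X)+\dim\tilde{\mathcal O}/M$, and $M_w=\mathcal O_w$ wherever $f(w)\neq0$.

(ii) The dual of $H^1(M)$ is a space of differentials whose poles are bounded by the conductor. If $\gamma\ge2$, the Wronskian of two independent ones has a number of zeros bounded in terms of $\Gamma$. For $m_0$ large, some good zero $x_0$ of $f$ avoids them, and then $h^0(M(2x_0))=1$.

Prescribe $\psi_\varepsilon\equiv1+\varepsilon t^{-2}$ at $x_0$, where $t$ is a local parameter and $\varepsilon>0$. Then $f'\in P'$. The argument of (i), with $M(2x_0)$ in place of $M$, shows that $f'$ is extreme.

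(iii) Prescribe $\psi_\varepsilon\equiv1+\varepsilon t^{-1}$ at $b$ only. Choose the sign of $\varepsilon$ so that the new zero $b'$ lies outside $\tilde S$. If $b$ is isolated, both signs qualify. In that case $\operatorname{ord}_bf=1$ by (i), and we choose the sign with $f'(b)>0$. The hypothesis on $\operatorname{ord}_bf$ gives $f'\in A_i$, so $f'\in P'$.

We claim that $M_{f'}=M(b')$. This needs checking only when $b$ lies over a singular point. Then $b$ is not isolated, and on the branch $b$ both $f$ and $f'$ lie in the conductor. So both completed stalks split off the full power series ring of that branch. On the other branches, $f$ and $f'$ differ by a unit of $\mathcal O$. This proves the claim.

If $\gamma\ge1$, some differential in the dual of $H^1(M)$ is non-zero at $b'$ for small $\varepsilon$. Then $h^0(M(b'))=1$, and $f'$ is extreme. ∎

When $X$ is rational, we use a coordinate $t$ whose pole is at infinity.

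**Lemma 3.4.** *Assume that $X$ is rational, that $\tilde S=X(\mathbb R)$, and that $\delta_w=1$ at all singular points of $\Gamma$. Then every element of $\prod_w\tilde{\mathcal O}_w^\times/\mathcal O_w^\times$ is the class of a polynomial in $t$ all of whose zeros are good. The number of distinct zeros can be made arbitrarily large.*

*Proof.* The acnodes $a_j$ contribute a compact torus. The functions $\frac d{dx}\arg(a_j-x)$ are linearly independent. So the classes of $t-x$, for good $x$, generate a subsemigroup with non-empty interior, which must be the whole torus.

Let $r$ be the product of the polynomials $(t-a)(t-b)$ for the nodes and $(t-a)^2$ for the cusps. Choose $k$ of large degree, with only simple good zeros, such that $rk$ has the required classes at the acnodes. Choose $q$ of smaller degree that vanishes at the acnodes and has the required classes at the other singular points. At each cusp, we can arrange that $q$ and $rk/(t-a)^2$ have opposite signs. Then $q+\lambda rk$ has the required properties for large $\lambda$. ∎

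**Proposition 3.5.** *We have $g\le1$. If $g=1$, then $\tilde S$ is a union of connected components of $X(\mathbb R)$, or $\Gamma$ has a node and $\tilde S$ is an arc with endpoints $a,b$.*

*Proof.* Let $w$ be a singular point of $\Gamma$. Square an element of $A_i$ that vanishes at $m_0$ good points but not at $w$, and take an extreme summand that is non-zero at $w$. Lemma 3.3 gives $g(X)+\delta_w\le1$. In the same way, $g(X)\le1$ if $\Gamma$ is non-singular.

Now let $b$ be a boundary point as in Lemma 3.3(iii). If $b$ is affine and does not lie over $w$, we can also impose vanishing to high order at $b$. The summands then satisfy the hypothesis of (iii). Hence:

$(*)$ If such a point $b$ exists, then $g(X)=0$, and $\Gamma$ is non-singular outside the image of $b$.

Assume $g\ge1$, and suppose first that $\tilde S$ has no boundary. If $g(X)=1$, then $\Gamma$ is non-singular. If $g(X)=0$, Lemma 3.4 gives $p\in A_i$ with only good zeros, at least $m_0$ of them. Then $p^2$ is extreme with $\gamma=g$, so $g=1$.

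Suppose next that $\tilde S$ has a boundary. By $(*)$, all boundary points lie over singular points. In particular $X$ is rational. As $\tilde S$ is an infinite proper subset of a circle, it has at least two non-isolated boundary points. By $(*)$, there is only one singular point. It has $\delta_w=1$, and all boundary points lie over it. So it is a node, and $\tilde S$ is an arc between its branches. ∎

*End of the proof of Theorem B.* Let $g=1$.

Suppose that $C_i$ is singular, so that $\mathbb R[C_i]=A_i$, and let $w$ be its singular point. We must exclude a cusp, an acnode in $S'$, and a node for which $\tilde S$ is an arc. In these cases let $r$ be $(t-a)^2$, $(t-a)(t-\bar a)$ and $(t-a)(t-b)$, respectively.

For good $x$, the function $f=r\,(t-x)^2$ is extreme in $P'$, because its summands vanish at $w$ and are therefore divisible by $r$. As $f\notin\mathfrak m_w^2$, the element $s$ in (2) is a unit at $w$. So the functions $(t-x)^2$ fall into finitely many classes of $\tilde{\mathcal O}_w^\times/\mathcal O_w^\times$. This is false in each of the three cases.

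It remains to prove the additional conditions in types 1, 4 and 5.

For types 4 and 5, Lemma 3.4 gives a polynomial $p$ with only good zeros such that $p(a)=-p(b)$, or such that $p(a)$ is purely imaginary. Then $p^2$ is extreme in $P'$, so its extension equals $hs^2$ in $\mathbb R[C]$ with $h\in H$. This extension vanishes only at good points, so $h$ is a unit. Extend $p$ by constants to an element of $\tilde A$, using the value $p(b)$ on a piece contracted to the node. Then $p/s$ is a unit of $\tilde A$, and it realizes the required twist.

For type 1, take a point $O$ at infinity as origin. Then $\tilde S$ is a subgroup of $X(\mathbb R)$. Let $D$ be as in the theorem. The divisor $D+2O$ is linearly equivalent to $x+y$ for suitable good points $x,y$. So $2x+2y-4O$ is the divisor of an element of $P'$, which is extreme. In (2), $h$ must be a unit. The divisor of $s$ then shows that $D$ is equivalent to a divisor supported at infinity. ∎

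## 4. Applications to the moment problem

Let $T$ be a finitely generated preordering that defines the set $S$. It has the *strong moment property* if every linear functional non-negative on $T$ is given by a measure on $S$. The moment problem for $S$ is *finitely solvable* if such a $T$ exists. Every one-dimensional semialgebraic set lies on a curve, and we work in the coordinate ring of that curve.

**Theorem 4.1.** *Let $V$ be an affine curve, $S\subset V(\mathbb R)$ a basic closed set, and $C$ the union of the rigid components. The moment problem for $S$ is finitely solvable if and only if:*

(a) *the pair $(C,S\cap C)$ satisfies the conditions of Theorem B, and*

(b) *each element of the finite set $H$ from Proposition 3.2 extends to a polynomial on $V$ that is non-negative on $S$ near the points where $C$ meets the other components.*

*In this case, a finitely generated preordering defining $S$ has the strong moment property if and only if its restriction to $C$ contains $H$.*

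*Proof.* By [Pl, Prop. 5.2], which rests on Schmüdgen's fibre theorem [Sm], $T$ has the strong moment property exactly when $T|_C=\mathcal P(S\cap C)$. This gives the necessity of (a) and (b), and the last assertion.

Conversely, let $g_1,\dots,g_r$ generate the ideal of $C$. An extension as in (b) becomes non-negative on all of $S$ after adding $\lambda\sum g_j^2$, for a positive polynomial $\lambda$ of sufficiently fast growth. Adjoin these extensions to any finite description of $S$. ∎

Condition (b) is automatic if all intersections of $C$ with the other components at points of $S$ are transversal. It cannot be omitted in general. For the half-line $\{y=0,\ x\ge0\}$ together with the circle $\{x^2+(y-1)^2=1\}$, the function $x$ has no non-negative extension.

**Example 4.2.** Let $C=\{xy^2=x^2+1\}$. Putting $v=xy$ identifies $C$ with the elliptic curve $v^2=x^3+x$ minus its origin $O$ and the point $P=(0,0)$. So $C$ is rigid, and $x$ is a positive unit with divisor $2P-2O$.

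Suppose that a psd function $f$ has a non-real zero $Q$. There is a non-constant $\varphi$ with pole divisor $Q$, and $f\cdot(1\pm\varepsilon\varphi)$ is psd for small $\varepsilon$. Thus $f$ is not extreme.

An extreme $f$ therefore has divisor $2D$. Since $P$ is the only real point of order two, $D$ is equivalent to $0$ or to $P-O$. Hence $f=s^2$ or $f=xs^2$ with $s\in\mathbb R[C]$. By Haviland's theorem, a linear functional $L$ on $\mathbb R[C]$ comes from a measure on $C(\mathbb R)$ exactly when $L(s^2)\ge0$ and $L(xs^2)\ge0$ for all $s$.

**Example 4.3.** Let $C$ be the union of the two coordinate axes, with coordinates $u$ and $v$, and let $S=\{|u|\ge1\}\cup\{|v|\ge1\}$. Both components have $g_i=0$. Up to squares and products, Proposition 3.2 gives the generators
$$(u^2-1,\,v^2-1),\qquad(u(u\pm1),\,0),\qquad(0,\,v(v\pm1)).$$
This confirms the generating set proposed in [Pl, Example 4.6(2)].
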